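\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{claim}{\indent Claim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\U}{{\rm U}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Harish-Chandra modules in positive characteristic]
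{Harish-Chandra modules for Witt, affine and multiloop superalgebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mathieu classified the irreducible Harish-Chandra modules for the complex Virasoro algebra, and Billig and Futorny did so for the Lie algebra $W_n$ of vector fields on a complex torus. We treat the same problem in characteristic $p>0$ for all perfect multiloop Lie superalgebras. In this characteristic the class contains $W_n$, and its quotients include the affine, toroidal and superconformal algebras. Every irreducible graded module with finite dimensional components is a summand of the loop module of either a finite dimensional module or a highest weight module with finite dimensional top. We determine which tops occur and when two of them give the same module. Unlike the complex case, the bounded $W_n$-modules form families with arbitrarily many continuous parameters.
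\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}

Let $\kk$ be an algebraically closed field of characteristic $p>0$. Fix a free abelian group $\Lambda$ of finite rank and a subgroup $\Gamma$, and let $\kk[\Gamma]$ be the group algebra, with basis $T^\gamma$, $\gamma\in\Gamma$. A \emph{multiloop superalgebra} is a $\Lambda$-graded Lie superalgebra $L=\bigoplus_\lambda L_\lambda$ which is a finitely generated graded $\kk[\Gamma]$-module, with $T^\gamma$ even of degree $\gamma$, such that
\[
[T^\gamma x,y]=[x,T^\gamma y]=T^\gamma[x,y],\qquad x,y\in L,\ \gamma\in\Gamma.
\]
Equivalently, $L=\bigoplus_\lambda \fs_{\lambda+\Gamma}\otimes t^\lambda$ for a finite dimensional $\Lambda/\Gamma$-graded Lie superalgebra $\fs$. We allow every $p$ for Lie algebras, and assume $p>3$ when the odd part is non-zero. We call $L$ \emph{perfect} if $[L,L]=L$.

Twisted and untwisted loop superalgebras are examples, graded either by the loop degree or by the affine root lattice. In characteristic $p$ there are many more, because derivations kill $p$-th powers. Thus
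\[
W_n=\Der\kk[t_1^{\pm1},\dots,t_n^{\pm1}]
\]
is a multiloop algebra with $\Lambda=\Z^n$ and $\Gamma=p\Z^n$. Moreover, the universal central extension of a perfect multiloop superalgebra is again one (Lemma \ref{lem:uce}). Hence the Virasoro, affine, toroidal and superconformal algebras, in their perfect forms, are quotients of perfect multiloop superalgebras.

A \emph{Harish-Chandra module} for $L$ is a $\Lambda$-graded module $V=\bigoplus_\lambda V_\lambda$ with all $V_\lambda$ finite dimensional. It is \emph{irreducible} if it is non-zero and has no graded submodules other than $0$ and $V$. The grading takes the place of the weight decomposition, since a Cartan subalgebra only detects degrees modulo $p$.

Over $\C$ the irreducible Harish-Chandra modules have been studied one family of algebras at a time. Mathieu \cite{M} classified them for the Virasoro algebra, proving a conjecture of Kac. Billig and Futorny \cite{BF} classified them for $W_n$, proving a conjecture of Eswara Rao. For affine algebras, Chari and Pressley \cite{C,CP} found the integrable modules, Futorny and Tsylke \cite{FT} treated non-zero level, and the general case is addressed in \cite{DG,HL}. We refer to \cite{RZ,WZ,CFR,Y} for affine superalgebras, and to \cite{XL,P} for Witt superalgebras and toroidal algebras.

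Much less is known in characteristic $p$. Mathieu's proof passes through this characteristic, where it relates graded Virasoro modules to finite dimensional modules (see also \cite[Chapter 2]{IK}), and we claim no novelty for the Virasoro algebra. Later work concerns modules whose grading is bounded on one side \cite{AW,JLM}, or finite dimensional modules of truncated current algebras \cite{CT,CHH}. To our knowledge the classification has remained open for $W_n$ with $n\ge2$ and for the affine and superconformal algebras. The complex proofs do not carry over. They use the representation theory of $\mathfrak{sl}_2$, or Mathieu's list of bounded $W_1$-modules, and both change in characteristic $p$.

In this paper we solve the problem for all perfect multiloop superalgebras, and so for all their graded quotients. The result is Theorem \ref{thm:main}. Up to a shift of the grading, an irreducible Harish-Chandra module is a direct summand of the loop module of $M$, where $M$ is either a finite dimensional simple $L$-module, or a highest weight module for a $\Z$-grading of $L$ whose top is a finite dimensional simple module. We determine exactly which tops occur, and when two of them give the same module. No integrability or restrictedness is assumed, and $L$ need not have a root space decomposition. For $W_n$ the answer differs from the complex one: the modules with bounded multiplicities depend on arbitrarily many continuous parameters (Remark \ref{rem:points}).

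The paper is arranged as follows. Section \ref{sect:prelim} collects the properties of perfect multiloop superalgebras that we need. In Section \ref{sect:support} we attach to an irreducible module a homomorphism $\phi:\Lambda\to\Z$, possibly zero, which controls its support. In Section \ref{sect:periods} we show that the module is periodic in the directions of $\Gamma\cap\ker\phi$. The modules are constructed in Section \ref{sect:construction}, and the classification is proved in Section \ref{sect:main}. Section \ref{sect:examples} applies it to the algebras named above.

Several techniques come from the complex theory. The arguments on supports are in the spirit of \cite{MP,M,MZ1}. The cover used in Section \ref{sect:periods} is the $A$-cover of \cite{BF}. Our proof that it has finite dimensional components is different: it uses only commuting elements $T^\gamma h$, and no prior list of modules. The passage between graded modules and loop modules follows \cite{MZ2,EK}. Finite multiplicities and nilpotent currents are combined in \cite{WZ} to produce a highest weight vector. We do the same in Section \ref{sect:main}, with $p$-th powers in place of squares of odd elements. Tops satisfying linear recurrences appear in \cite{BB,WZ}.

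\section{Multiloop superalgebras}\label{sect:prelim}

From now on $L$ is a perfect multiloop superalgebra. Its support is a finite union of cosets of $\Gamma$.

\subsection{Graded modules}

If $L$ has non-zero odd part, modules are $\Z_2$-graded and homomorphisms are even. In that case we adjoin to every enveloping algebra $\U(\mathfrak a)$ an element $\sigma$ of degree zero with $\sigma^2=1$ and $\sigma x\sigma=(-1)^{|x|}x$, and keep the notation $\U(\mathfrak a)$. In both cases our modules are then just $\U(\mathfrak a)$-modules. We write $\U=\U(L)$.

Homogeneous elements are homogeneous for both degree and parity. A \emph{shift} of a graded module is obtained by translating its grading. A module $V$ is \emph{trivial} if $LV=0$. We say \emph{simple} for a non-zero module with no non-zero proper submodules, graded or not.

\begin{lemma}\label{lem:schur}
Let $A$ be an algebra graded by an abelian group, and let $V$ be an irreducible graded $A$-module with finite dimensional components. Each non-zero $V_\lambda$ is a simple $A_0$-module. Two non-zero components $V_\lambda$, $V_\nu$ are isomorphic if and only if $V$ has a non-zero endomorphism of degree $\nu-\lambda$. Such an endomorphism is invertible and unique up to a scalar.
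\end{lemma}
\begin{proof}
If $0\ne v\in V_\lambda$, then $Av=V$, so $A_0v=V_\lambda$. The module $V$ is the quotient of $A\otimes_{A_0}V_\lambda$ by the largest graded submodule whose component of degree $\lambda$ is zero. Hence an isomorphism $V_\lambda\to V_\nu$ extends to $V$. The rest is Schur's lemma.
\end{proof}

The non-zero homogeneous endomorphisms of $V$ are called its \emph{periods}. Their degrees form a group, which we denote by $\Pi$.

Let $\Delta$ be a subgroup of $\Gamma$ and $I$ an ideal of finite codimension in $\kk[\Delta]$. For $\gamma\in\Delta$ the element $T^\gamma$ is invertible and algebraic modulo $I$. Therefore
\begin{equation}\label{eq:rec}
1\in I+\sum_{j\ge j_0}\kk T^{j\gamma}\qquad\text{for every } j_0\ge0.
\end{equation}

\subsection{Consequences of perfectness}

\begin{lemma}\label{lem:uce}
The universal central extension $\widehat L$ of $L$ is a perfect multiloop superalgebra for the subgroup $2p\Gamma$, and $\widehat L\to L$ is $\kk[2p\Gamma]$-linear.
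\end{lemma}
\begin{proof}
Recall from \cite{N} that $\widehat L$ is spanned by bilinear symbols $\langle x,y\rangle$, $x,y\in L$. The relations are super skew-symmetry, $\langle x,x\rangle=0$ for even $x$, and
\[
\sum_{\rm cyclic}(-1)^{|x||z|}\langle[x,y],z\rangle=0.
\]
The map $\varpi:\widehat L\to L$ sends $\langle x,y\rangle$ to $[x,y]$, the bracket is $[u,u']=\langle\varpi u,\varpi u'\rangle$, and $\widehat L$ is perfect.

Let $T=T^\gamma$ and $b(x,y)=\langle Tx,y\rangle-\langle x,Ty\rangle$. The cyclic relation for $x,y,Tz$ gives
\[
(-1)^{|x||z|}b([x,y],z)=\sum_{\rm cyclic}(-1)^{|x||z|}\langle T[x,y],z\rangle .
\]
So $b([x,y],z)=\epsilon\, b([y,z],x)$, with a sign $\epsilon$ depending only on the parities. Hence
\[
b(T[x,y],z)=\epsilon\, b([Ty,z],x)=\epsilon\, b([y,Tz],x)=b([x,y],Tz).
\]
As $L$ is perfect, $(T\otimes1-1\otimes T)^2$ annihilates the form $\langle\ ,\ \rangle$. So does the $p$-th power, and thus $\langle T^px,y\rangle=\langle x,T^py\rangle$.

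It follows that $\langle x,y\rangle\mapsto\langle T^{2p}x,y\rangle$ respects the relations; in particular $\langle T^{2p}x,x\rangle=\langle T^px,T^px\rangle=0$ for even $x$. This makes $\widehat L$ a $\kk[2p\Gamma]$-module for which $\varpi$ is linear and the bracket is bilinear. It is a quotient of $L\otimes_{\kk[2p\Gamma]}L$, so it is finitely generated.
\end{proof}

Let $|\cdot|$ be the maximum norm on $\Gamma$ with respect to some basis.

\begin{lemma}\label{lem:B}
There is a finite dimensional graded subspace $B$ with $\kk[\Gamma]B=L$ and $T^\epsilon B\subset[B,B]$ for all $\epsilon\in\Gamma$ with $|\epsilon|\le1$.
\end{lemma}
\begin{proof}
Let $B_0$ be a finite dimensional graded subspace generating $L$ over $\kk[\Gamma]$, and put $B_r=\sum_{|\gamma|\le r}T^\gamma B_0$. As $L$ is perfect, $B_0\subset\sum_{|\gamma|\le c}T^\gamma[B_0,B_0]$ for some $c$. Then $B=B_{c+1}$ satisfies $[B,B]\supset B_{c+2}$.
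\end{proof}

We fix such a $B$ and a homogeneous basis $\cB$ of it.

A \emph{height function} is a homomorphism $\phi:\Lambda\to\Z$ which is either zero, or surjective with $\phi(\Gamma)\ne0$. Given $\phi$, we put
\[
\Lambda^0=\ker\phi,\qquad \Delta=\Gamma\cap\Lambda^0,\qquad L^j=\bigoplus_{\phi(\lambda)=j}L_\lambda ,
\]
and define $L^{>0}$, $L^{\ge j}$, etc.\ in the obvious way. Each $L^j$ is a finitely generated $\kk[\Delta]$-module.

Let $h\in L_\mu$ be even. If $\mu$ has infinite order modulo $\Gamma$, then $\ad h$ is nilpotent. Otherwise choose $m\ge2$ with $m\mu\in\Gamma$. The operator $T^{-m\mu}(\ad h)^m$ on $L$ has degree zero and is $\kk[\Gamma]$-linear, so it is algebraic. After multiplying $m$ by a power of $p$ we may assume that it is diagonalisable. Denote its eigenspaces by $L(h,\alpha)$, and put
\[
E(h)=\bigoplus_{\alpha\ne0}L(h,\alpha).
\]
These are graded $\kk[\Gamma]$-submodules, and $\ad h$ is bijective on each $L(h,\alpha)$ with $\alpha\neq0$. For $p^e\ge m$ the derivation $(\ad h)^{p^e}$ kills $L(h,0)$ and has image $E(h)$. Hence
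\begin{equation}\label{eq:fitting}
[L(h,0),E(h)]\subset E(h).
\end{equation}

\begin{lemma}\label{lem:generate}
Let $\phi$ be a height function. Then $L$ is generated as an ideal by the spaces $E(h)$, where $h$ runs over the even homogeneous elements of $L^0$ whose degree has finite order modulo $\Gamma$.
\end{lemma}
\begin{proof}
The ideal in question is a graded $\kk[\Gamma]$-submodule. Factoring it out, we may assume that every even homogeneous element of $L^0$ is $\ad$-nilpotent, and we must show that $L=0$. Odd homogeneous elements of $L^0$ are then also $\ad$-nilpotent, since $2(\ad x)^2=\ad[x,x]$.

Let $\fs=L/\sum_\gamma(T^\gamma-1)L$. It is finite dimensional and perfect, and each $L_\lambda$ embeds in it. Let $r$ be the positive generator of $\phi(\Gamma)$, or $r=1$ if $\phi=0$. Then $\phi$ induces a grading $\fs=\bigoplus_{i\in\Z/r}\fs_i$, and $\fs_0$ is the image of $L^0$. By Jacobson's theorem \cite[Chapter II, \S2]{J}, a set of nilpotent operators on a finite dimensional space which is closed under supercommutators generates a nilpotent associative algebra. So $\fs_0$ acts nilpotently on $\fs$.

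We conclude by an argument of Kreknin \cite{K}. For $1\le j\le r$ let $\fq_j$ be the subalgebra generated by $\fs_j,\dots,\fs_{r-1}$, with $\fq_r=0$. It is stable under $\ad\fs_0$. Suppose that $\fq_1=\fq_j$ for some $j<r$. Then
\[
\fs=[\fs,\fs]=[\fs_0,\fs_0]+[\fs,\fq_j]=[\fs_0,\fs_0]+\sum_{j\le i<r}[\fs,\fs_i].
\]
Taking components of degree $j$, we get
\[
\fs_j\subset[\fs_0,\fs_j]+\sum_{j<i<r}[\fs_{r+j-i},\fs_i]\subset[\fs_0,\fs_j]+\fq_{j+1}.
\]
Since $\fs_0$ acts nilpotently, iteration gives $\fs_j\subset\fq_{j+1}$, so $\fq_1=\fq_{j+1}$. By induction $\fq_1=0$. Thus $\fs=\fs_0$ is nilpotent and perfect, hence zero.
\end{proof}

\section{Supports of Harish-Chandra modules}\label{sect:support}

In this section $V$ is a non-trivial irreducible Harish-Chandra module. We show that its support is controlled by a height function; see Theorem \ref{thm:support}.

\subsection{The cone of a module}

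For a vector or subspace $W$ of $V$ put
\[
K(W)=\{\gamma\in\Gamma\mid (T^\gamma B)W=0\}.
\]
Lemma \ref{lem:B} gives
\begin{equation}\label{eq:K}
\gamma,\gamma'\in K(W),\ |\epsilon|\le1\quad\Longrightarrow\quad\gamma+\gamma'+\epsilon\in K(W).
\end{equation}
Given $\gamma\in\Gamma$, consider the vectors $v$ such that, for each $x\in L$, we have $(T^{j\gamma}x)v=0$ for all large $j$. They form a graded submodule, which is $0$ or $V$. Let $\cC$ be the set of $\gamma$ for which it is $V$. Since $V$ is non-trivial, $0\notin\cC$.

If $\gamma\in K(v)$, then \eqref{eq:K} gives $j\gamma+\beta\in K(v)$ whenever $|\beta|<j$. Hence
\begin{equation}\label{eq:KC}
K(v)\subset\cC\qquad\text{for all } v\ne0.
\end{equation}
Conversely, let $\gamma\in\cC$, $\beta\in\Gamma$, and let $W$ be finite dimensional. Then $j\gamma+\beta\in K(W)$ for all large $j$. Together with \eqref{eq:K}, this shows that $\cC$ is closed under addition.

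It follows that $0$ is not in the convex hull of $\cC$. If $\cC\ne\emptyset$, we choose a homomorphism $\xi:\Lambda\to\R$ which is non-zero on $\Gamma$ and non-negative on $\cC$. For $\gamma\in\cC$ and large $j$, all $j\gamma+\epsilon$ with $|\epsilon|\le1$ lie in $\cC$. Therefore $\xi$ is strictly positive on $\cC$. If $\cC=\emptyset$, we put $\xi=0$.

\begin{lemma}\label{lem:halfspace}
Let $\lambda\in\Lambda$ and $c\in\R$.
\begin{enumerate}
\item The function $\xi$ is bounded above on $\supp V\cap(\lambda+\Gamma)$.
\item The numbers $\dim V_\nu$ with $\nu\in\lambda+\Gamma$ and $\xi(\nu)\ge c$ are bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that $\cC$ contains an element $\gamma$. We first show that, for each $\nu\in\Lambda$, we have $V_{\nu+j\gamma}=0$ for large $j$.

Put $W=\sum_{b\in\cB}V_{\nu+\deg b}$. Let $j\ge1$ be so large that $\beta=j\gamma$ lies in $K(W)$. Then all positive multiples of $\beta$ lie in $K(W)$. Take $w\in V_{\nu+\beta}$, so that $(T^{-\beta}B)w\subset W$. If $i\ge1$ and $i\beta\in K(w)$, then $T^{i\beta}B$ kills both $w$ and $W$. Hence $[T^{i\beta}B,T^{-\beta}B]w=0$, and $(i-1)\beta\in K(w)$. As $i\beta\in K(w)$ for large $i$, we reach $0\in K(w)$. Thus $w=0$ by \eqref{eq:KC}.

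We can therefore choose $\kappa\in\lambda+\Gamma$ with $V_{\kappa+\deg b}=0$ for all $b\in\cB$. If $\nu\in\lambda+\Gamma$ and $0\ne w\in V_\nu$, then $\kappa-\nu\in K(w)\subset\cC$. So $\xi(\nu)<\xi(\kappa)$.

(2) Choose $\kappa\in\lambda+\Gamma$ with $\xi(\kappa)\le\xi(\nu)$ for all the $\nu$ in question. Then $\kappa-\nu\notin\cC$. By \eqref{eq:KC}, the map $w\mapsto((T^{\kappa-\nu}b)w)_{b\in\cB}$ embeds $V_\nu$ in $\bigoplus_{b\in\cB}V_{\kappa+\deg b}$.
\end{proof}

\subsection{Rationality}

\begin{lemma}\label{lem:rational}
The group $\xi(\Gamma)$ is cyclic.
\end{lemma}
\begin{proof}
Suppose not, so that $\xi(\Gamma)$ is dense in $\R$. Let $h\in L_\mu$ be even, with $\mu$ of finite order modulo $\Gamma$, and let $m$ and $E=E(h)$ be as in Section \ref{sect:prelim}. We show that $x'xv=0$ for all homogeneous $x,x'\in E$ and $v\in V$.

Put $w=xv$ and $\nu=\deg x+\deg v$. By Lemma \ref{lem:halfspace}(2) there is a $d\ge1$ bounding $\dim V_{\nu'}$ for all $\nu'\in\nu+\Gamma+\Z\mu$ with $\xi(\nu')\ge\xi(\nu)-1$. Choose $\delta\in\mu+\Gamma$ with $0<\xi(\delta)\le1/(md)$. Then $\delta'=(1-m)\delta$ also lies in $\mu+\Gamma$. Put
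\[
Y=T^{\delta-\mu}h,\qquad Y'=T^{\delta'-\mu}h,\qquad Q=Y^{m-1}Y'.
\]
The elements $Y$ and $Y'$ commute, and $\ad Y$, $\ad Y'$ are bijective on $E$. By Lemma \ref{lem:halfspace}(1), $Y$ is locally nilpotent on $V$. Hence $Q$, which has degree zero, is nilpotent on each component of $V$.

For any $N$ we can write $x=(\ad Y)^Nx_1$ with $x_1\in E$. Then $w$ is a linear combination of the vectors $Y^{N-i}x_1Y^iv$, and these vanish for all $i$ beyond a bound independent of $N$. So $w\in Y^iV$ for every $i$. In particular $w=Y^{(m-1)d}w_1$ with $w_1\in V_{\nu+d\delta'}$. This component has dimension at most $d$, by the choice of $\delta$. Hence
\[
(Y')^dw=Q^dw_1=0.
\]

Now write $x'=(\ad Y)^N(\ad Y')^Nx_2$ with $x_2\in E$. Then $x'w$ is a linear combination of the vectors
\[
Y^{N-i}(Y')^{N-i'}x_2\,Y^i(Y')^{i'}w ,
\]
in which $i$ and $i'$ are bounded independently of $N$. So $x'w\in Q^iV$ for every $i$. As $Q$ is nilpotent on the component containing $x'w$, we get $x'w=0$.

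Thus $E$ kills $EV$. By \eqref{eq:fitting}, $EV$ is a graded submodule. If $EV=V$, then $E$ kills $V$, which is absurd. So $EV=0$. This holds for every $h$, and Lemma \ref{lem:generate}, with $\phi=0$, shows that $V$ is trivial. This is a contradiction.
\end{proof}

\begin{theorem}\label{thm:support}
There is a height function $\phi$ with $\phi(\Pi)=0$ such that, for every $\lambda\in\Lambda$,
\begin{enumerate}
\item[(H1)] $\phi$ is bounded above on $\supp V\cap(\lambda+\Gamma)$;
\item[(H2)] $\dim V_\nu$ is bounded for $\nu\in\lambda+\Delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\xi=0$, take $\phi=0$. Otherwise rescale $\xi$ so that $\xi(\Gamma)=\Z$. The support of $V$ is stable under translation by $\Pi$, so $\xi(\Pi\cap\Gamma)=0$ by Lemma \ref{lem:halfspace}(1). Hence $\xi|_\Gamma$ extends to a homomorphism $\Lambda\to\Q$ vanishing on $\Pi$. A positive multiple $\phi$ of it maps onto $\Z$. In both cases (H1) and (H2) follow from Lemma \ref{lem:halfspace}.
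\end{proof}

\section{Periods of Harish-Chandra modules}\label{sect:periods}

Let $V$ be a non-trivial irreducible Harish-Chandra module, and let $\phi$ be any height function satisfying (H1) and (H2). We show that $V$ has periods in all directions of $\Delta$; see Theorem \ref{thm:periods}.

\subsection{The cover}

Let $F_\lambda$ be the space of functions $\psi:\Delta\to V$ with $\psi(\gamma)\in V_{\lambda+\gamma}$ for all $\gamma$, and put $F=\bigoplus_\lambda F_\lambda$. The algebra $\U$ acts on $F$ pointwise. This action commutes with that of $\kk[\Delta]$ given by $(T^\beta\psi)(\gamma)=\psi(\gamma+\beta)$. For homogeneous $x\in L$ and $v\in V$ define $\psi_{x,v}\in F_{\deg x+\deg v}$ by
\[
\psi_{x,v}(\gamma)=(T^\gamma x)v .
\]
Then
\begin{equation}\label{eq:cover}
T^\beta\psi_{x,v}=\psi_{T^\beta x,v},\qquad
y\,\psi_{x,v}=\psi_{[y,x],v}+(-1)^{|x||y|}\psi_{x,yv}.
\end{equation}
Let $P(x)$ be the span of the $\psi_{T^\beta x,v}$ for all $\beta\in\Delta$ and $v\in V$.

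\begin{proposition}\label{prop:cover}
For every homogeneous $x\in L$, the components of $P(x)$ are finite dimensional.
\end{proposition}
\begin{proof}
Let $n$ be the rank of $\Delta$. The case $n=0$ is clear, so let $n\ge1$. By \eqref{eq:cover} we have $P([y,x])\subset yP(x)+P(x)$, so the elements with the stated property span a graded ideal. By Lemma \ref{lem:generate} we may assume that $0\ne x\in L(h,\alpha)$, where $\alpha\ne0$, $h\in L_\mu$ and $m\mu\in\Delta$. Fix $\lambda\in\Lambda$ and put $\Delta'=\Delta+\Z\mu$.

Let $G$ be the abelian group of operators on $L(h,\alpha)$ generated by $\kk^\times$, by $\ad h$, and by the $T^\beta$ with $\beta\in\Delta$. Its elements are homogeneous, with degrees in $\Delta'$. Each is a scalar multiple of some $T^\beta(\ad h)^j$ with $0\le j<m$. So, up to scalars, there are at most $m$ elements of each degree. The span $E$ of $Gx$ therefore has components of dimension at most $m$. Put
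\[
W=\bigoplus_{\nu\in\lambda-\deg x+\Delta'}V_\nu,\qquad W'=\bigoplus_{\nu\in\lambda+\Delta'}V_\nu .
\]
By (H2), the components of $W$ and $W'$ have dimension at most some $d$. It suffices to show that the functions
\begin{equation}\label{eq:functions}
G\to W',\quad g\mapsto(gx')v\qquad(x'\in E_{\lambda-\nu},\ v\in W_\nu)
\end{equation}
span a finite dimensional space. Indeed, their restrictions to the $T^\gamma$ span a space containing $P(x)_\lambda$.

For $\delta\in\mu+\Delta$ put $\delta'=(1-m)\delta\in\mu+\Delta$ and
\[
h_\delta=T^{\delta-\mu}h,\qquad z_\delta=\ad h_\delta\in G,\qquad Q_\delta=h_\delta^{m-1}h_{\delta'}\in\U_0 .
\]
The $h_\delta$ commute with each other and preserve $W$ and $W'$. Also $z_\delta^{m-1}z_{\delta'}=\alpha$. Choose a set $\Omega\subset\mu+\Delta$ of $4n-3$ elements, any $n$ of which are linearly independent.

\smallskip
\noindent\emph{Step 1: decomposing $W$ and $W'$.}
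The Fitting decompositions of the components of $W$ give $W=\bigoplus_{S\subset\Omega}W^S$. Here $Q_\delta$ is invertible on $W^S$ for $\delta\in S$, and $Q_\delta^d=0$ on $W^S$ for $\delta\in\Omega\setminus S$. Each $W^S$ is graded and stable under all $h_\delta$.

Suppose that $|S|\ge n$. The $h_\delta$ with $\delta\in S$ are bijective on $W^S$, and their degrees generate a subgroup of finite index in $\Delta'$. So each $Q_\delta$ has only finitely many characteristic polynomials on the components of $W^S$, and is algebraic on $W^S$. Hence, whatever the size of $S$, the operator $Q_\delta$ is algebraic on $W^S$ for all but at most $n-1$ elements $\delta\in\Omega$. The same applies to $W'$.

Fix $S,S'\subset\Omega$, and let ${\rm pr}:W'\to (W')^{S'}$ be the projection. Let $N$ be the span of the functions
\[
f_{x',v}(g)={\rm pr}\big((gx')v\big),\qquad x'\in E_{\lambda-\nu},\ v\in W^S_\nu .
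\]
Every function \eqref{eq:functions} lies in the sum of these finitely many spaces $N$. So we need only prove that $\dim N<\infty$.

\smallskip
\noindent\emph{Step 2: algebraic operators on $N$.}
For $\delta\in\mu+\Delta$ define commuting operators on functions by
\[
(\eta_\delta f)(g)=h_\delta f(gz_\delta^{-1}),\qquad y_\delta=\eta_\delta-1 .
\]
The identity $h_\delta(uv)=(z_\delta u)v+u(h_\delta v)$ for $u\in E$ gives
\begin{equation}\label{eq:y}
y_\delta f_{x',v}=f_{z_\delta^{-1}x',\,h_\delta v}.
\end{equation}
Thus these operators preserve $N$, and
\[
y_\delta^{m-1}y_{\delta'}f_{x',v}=\alpha^{-1}f_{x',Q_\delta v},\qquad
\eta_\delta^{m-1}\eta_{\delta'}f=\alpha^{-1}Q_\delta\circ f\quad(f\in N).
\]
By Step 1 there is a set $\Omega'\subset\Omega$ of $2n-1$ elements $\delta$ for which $Q_\delta$ is algebraic on both $W^S$ and $(W')^{S'}$. For $\delta\in\Omega'$, the operators $y=y_\delta$ and $y'=y_{\delta'}$ on $N$ therefore satisfy equations
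\[
p_1\big(y^{m-1}y'\big)=0,\qquad p_2\big((y+1)^{m-1}(y'+1)\big)=0,
\]
where $p_1$ and $p_2$ are non-zero polynomials.

As polynomials in two variables, the left hand sides are coprime. Indeed, the irreducible factors of the first are among $y$, $y'$ and $y^{m-1}y'-c$ with $c\ne0$. Those of the second are among $y+1$, $y'+1$ and $(y+1)^{m-1}(y'+1)-c$ with $c\ne0$. No member of the first list is proportional to a member of the second. Eliminating $y'$, we find that $y_\delta$ is algebraic on $N$.

Hence $N$ is a finite direct sum of joint generalised eigenspaces of the $y_\delta$, $\delta\in\Omega'$. Let $N'$ be one of them. For each $\delta\in\Omega'$, at least one of $y_\delta$ and $\eta_\delta=y_\delta+1$ is invertible on $N'$. So there are distinct $\delta_1,\dots,\delta_n\in\Omega'$ such that either all the $A_i=y_{\delta_i}$ or all the $A_i=\eta_{\delta_i}$ are invertible on $N'$. These operators are algebraic, so for some $\ell$ we have
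\begin{equation}\label{eq:unit}
1=\sum_{j=1}^{\ell}c_{ij}A_i^j\quad\text{on }N',\qquad 1\le i\le n .
\end{equation}

\smallskip
\noindent\emph{Step 3: bounding $\dim N'$.}
Choose representatives $\rho_1,\dots,\rho_e$ for $\Delta'/\sum_i\Z\delta_i$. For $a\in\Z$ let $D_a$ be the set of the $e\ell^n$ elements $\rho_s+\sum_ia_i\delta_i$ with $a<a_i\le a+\ell$.

Suppose that $A_i=y_{\delta_i}$. For $\beta\in\Delta'$, let $N'[\beta]$ be the projection to $N'$ of the span of those $f_{x',v}$ with $\deg v=\lambda-\deg x+\beta$. These spaces span $N'$ and have dimension at most $md$. By \eqref{eq:y} and \eqref{eq:unit},
\[
N'[\beta]\subset\sum_{j=1}^\ell N'[\beta+j\delta_i].
\]
Using this repeatedly, we see that any finitely many of them lie in $\sum_{\beta\in D_a}N'[\beta]$ once $a$ is large enough. So $\dim N'\le mde\ell^n$.

Suppose that $A_i=\eta_{\delta_i}$. By \eqref{eq:unit}, every $f\in N'$ satisfies
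\[
f(g)=\sum_{j=1}^\ell c_{ij}h_{\delta_i}^jf(gz_{\delta_i}^{-j}).
\]
So if $f$ vanishes on the elements with degree in $D_a$, it vanishes on all elements of degree $\rho_s+\sum_ia_i\delta_i$ with every $a_i>a$. On a finite dimensional subspace of $N'$, evaluation at finitely many elements of $G$ is injective. Hence, for $a$ sufficiently negative, so is evaluation at the elements with degree in $D_a$. Since $f(g)\in V_{\lambda+\deg g}$, we again get $\dim N'\le mde\ell^n$.
\end{proof}

\subsection{Commuting periods}

\begin{theorem}\label{thm:periods}
There is a subgroup $\Pi_1\subset\Pi\cap\Delta$, of finite index in $\Delta$, such that the periods with degrees in $\Pi_1$ commute with each other.
\end{theorem}
\begin{proof}
Choose homogeneous $x\in L$ and $v\in V$ with $xv\ne0$, and put $N=\kk[\Delta]\,\U\,\psi_{x,v}$. We first show that each $N_\lambda$ is finite dimensional.

By (H1) there is a $j_0\ge1$ with $L^{\ge j_0}v=0$. As $L^{\ge j_0}$ is an ideal of $L^{\ge0}$, it kills $\U(L^{\ge0})v$. By \eqref{eq:cover}, $\U(L^{\ge0})\psi_{x,v}$ then lies in the sum of the $P(x')$ with $x'\in L^{<j_0}$. This sum is stable under $L^{<0}$ and $\kk[\Delta]$, so it contains $N$. For fixed $\lambda$, (H1) gives $P(x')_\lambda=0$ when $\phi(\deg x')$ is sufficiently negative. The finitely many remaining $L^j$ are finitely generated over $\kk[\Delta]$. So $\dim N_\lambda<\infty$ by Proposition \ref{prop:cover}.

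Evaluation at $\gamma\in\Delta$ is a $\U$-homomorphism $N\to V$ of degree $\gamma$. It sends $T^{-\gamma}\psi_{x,v}$ to $xv$, so it is surjective. Thus all the $\U_0$-modules $V_{\lambda+\gamma}$, $\gamma\in\Delta$, are quotients of $N_\lambda$, and they fall into finitely many isomorphism classes. By Lemma \ref{lem:schur}, $\supp V\cap(\lambda+\Delta)$ is a finite union of cosets of $\Pi\cap\Delta$.

Consequently $\Delta\setminus K(v)$ lies in finitely many cosets of $\Pi\cap\Delta$. If $\Pi\cap\Delta$ had infinite index in $\Delta$, we could find $\gamma$ with $\gamma,-\gamma\in K(v)$. Then $0\in K(v)$ by \eqref{eq:K}, contrary to \eqref{eq:KC}. So the index is finite.

Let $H\ne0$ be the space of $\U$-homomorphisms $N\to V$ of degree zero. Its non-zero elements are surjective, so $H$ embeds in $\Hom(N_\lambda,V_\lambda)$ for any $\lambda\in\supp V$. Put $r=\dim H$. A period $d_\pi$ of degree $\pi\in\Pi\cap\Delta$ acts invertibly on $H$ by $f\mapsto d_\pi fT^{-\pi}$. By Lemma \ref{lem:schur}, $d_\pi d_{\pi'}=c\,d_{\pi'}d_\pi$ for a scalar $c$. Taking determinants on $H$ gives $c^r=1$. So $\Pi_1=r(\Pi\cap\Delta)$ has the required property.
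\end{proof}

\section{Construction of irreducible modules}\label{sect:construction}

\subsection{Highest weight modules and loop modules}

Fix a height function $\phi$.

\begin{definition}\label{def:top}
A \emph{top} for $\phi$ is a finite dimensional simple $L^0$-module $X$ such that $(IL^0)X=0$ for some ideal $I$ of finite codimension in $\kk[\Delta]$.
\end{definition}

Thus tops are simple modules of the finite dimensional Lie superalgebras $L^0/IL^0$.

\begin{remark}\label{rem:automatic}
The ideal $I$ exists automatically if $\Delta=0$ or if $L^0$ is perfect, and in particular if $\phi=0$. For the second case, let $J$ be the annihilator of $X$ in $L^0$, and let $I$ be the annihilator of the finite dimensional $\kk[\Delta]$-module $L^0/\kk[\Delta]J$. Then $IL^0=[IL^0,L^0]\subset[\kk[\Delta]J,L^0]=[J,L^0]\subset J$.
\end{remark}

Let $L^{>0}$ act on a top $X$ by zero. The module $\U\otimes_{\U(L^{\ge0})}X$ is $\Z$-graded by $\phi$, and has a unique irreducible $\Z$-graded quotient
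\[
M=M(\phi,X)=\bigoplus_{j\le0}M_j,\qquad M_0=X .
\]
If $\phi=0$, then $M=X$. Define the \emph{loop module}
\[
\widehat M=\bigoplus_{\lambda\in\Lambda}M_{\phi(\lambda)}\otimes t^\lambda,\qquad
x(v\otimes t^\lambda)=xv\otimes t^{\lambda+\mu}\quad(x\in L_\mu).
\]
Its top layer is the $L^0$-module $\widehat X=X\otimes\kk[\Lambda^0]$, where we write $t^\beta$ for the basis of $\kk[\Lambda^0]$. Multiplication by $t^\beta$, $\beta\in\Lambda^0$, commutes with $L$.

\begin{lemma}\label{lem:finite}
An ideal $J$ of $L$ which is graded with respect to $\phi$ kills $M$ if and only if $(J\cap L^0)X=0$. In particular $(IL)M=0$, and $\widehat M$ is a Harish-Chandra module.
\end{lemma}
\begin{proof}
The graded submodule $JM=\U(L^{<0})JX$ has degree zero component $(J\cap L^0)X$. This proves the first statement. The spaces $L^j/IL^j$ are finite dimensional, and hence so are the $M_j$.
\end{proof}

Let $R$ be the image of $\U(L^0)$ in $\End(X)\otimes\kk[\Lambda^0]$, given by its action on $\widehat X$. Put
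\[
Z(X)=\{\mu\in\Lambda^0\mid\text{some element of }\U(L^0)_\mu\text{ acts on $X$ as the identity}\}.
\]
This is a semigroup containing $0$, and $R\cap\kk[\Lambda^0]=\kk[Z(X)]$. We call $X$ \emph{balanced} if $Z(X)$ is a group.

Let $d=\dim X$. By Burnside's theorem we can choose homogeneous $u_1,\dots,u_{d^2}\in R$ whose values at $t=1$ form a basis of $\End(X)$. They form a basis of $\End(X)\otimes\kk[\Lambda^0]$ over $\kk[\Lambda^0]$.

\begin{lemma}\label{lem:cramer}
There is a $\zeta\in Z(X)$ with $t^\zeta R\subset\bigoplus_i\kk[Z(X)]u_i$.
\end{lemma}
\begin{proof}
Over any field there is a multilinear polynomial $c$, alternating in its first $d^2$ variables, whose values on $d\times d$ matrices are scalar and not all zero (Razmyslov; see \cite[\S1.4]{R}). So there is a tuple $w$ of homogeneous elements of $R$ with $c(u_1,\dots,u_{d^2};w)=at^\zeta\ne0$. Let $u=\sum_if_iu_i\in R$ with $f_i\in\kk[\Lambda^0]$. Substituting $u$ for $u_i$ in $c$ gives $at^\zeta f_i$. This element lies in $R\cap\kk[\Lambda^0]$.
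\end{proof}

\begin{proposition}\label{prop:balanced}
The $L^0$-module $\widehat X$ has an irreducible graded submodule if and only if $X$ is balanced. If $\Gamma$ has finite index in $\Lambda$, then every top is balanced.
\end{proposition}
\begin{proof}
Write $Z=Z(X)$. If $Z$ is a group, then $R=\bigoplus_i\kk[Z]u_i$ by Lemma \ref{lem:cramer}. The submodule generated by a non-zero homogeneous vector of $\widehat X$ is then finitely generated over $\kk[Z]$. So it has finite length as a graded module, and contains an irreducible graded submodule.

Conversely, let $Y\subset\widehat X$ be an irreducible graded submodule. Evaluation at $t=1$ maps $Y$ onto $X$, so $\widehat X=\sum_\beta t^\beta Y$. The graded left $R$-module $R$ embeds in $\widehat X^{\oplus d}$, so it too is a sum of irreducible graded modules. For $\mu\in Z$, the central element $t^\mu\in R$ is injective on each of them, hence bijective. Thus $t^\mu R=R$ and $-\mu\in Z$.

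Finally, let $\Gamma$ have finite index, and suppose that $Z$ is not a group. The convex cone spanned by $Z$ is then not all of $\Lambda^0\otimes\R$. So some non-zero homomorphism $\omega:\Lambda^0\to\R$ is non-negative on $Z$. By Lemma \ref{lem:cramer}, $\omega$ is bounded below on the support of $R$. Since $\Delta$ has finite index in $\Lambda^0$, there is a $\gamma\in\Delta$ with $\omega(\gamma)<0$. For each $x\in L^0$ we then have $(T^{j\gamma}x)X=0$ for large $j$, and so $xX=0$ by \eqref{eq:rec}. Hence $Z=\{0\}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:V}
If $X$ is balanced, then $\widehat M$ is a direct sum of shifts of a single irreducible Harish-Chandra module.
\end{proposition}
\begin{proof}
Let $Y\subset\widehat X$ be an irreducible graded $L^0$-submodule, and put $V=\U Y$. Then $V\cap\widehat X=Y$. As $M$ is irreducible, any non-zero vector of $M_j$ is sent to a non-zero vector of $X$ by some homogeneous element of $\U(L^{>0})$. So every non-zero graded submodule of $V$ meets $Y$, and $V$ is irreducible. Evaluation at $t=1$ maps $V$ onto $M$. Hence $\widehat M=\sum_{\beta\in\Lambda^0}t^\beta V$.
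\end{proof}

\begin{definition}\label{def:V}
For a balanced top $X$, let $V(\phi,X)$ be an irreducible graded submodule of $\widehat M$. It is unique up to isomorphism and shift.
\end{definition}

By Lemma \ref{lem:finite}, $V(\phi,X)$ is trivial exactly when $L^0X=0$.

\subsection{Isomorphisms}

For $\chi\in\Hom(\Lambda^0,\kk^\times)$, let $X^\chi$ be the space $X$ with $x\in L_\mu$ acting as $\chi(\mu)x$. It is again a top, and $Z(X^\chi)=Z(X)$.

\begin{proposition}\label{prop:iso}
Let $X$ and $X'$ be balanced tops for $\phi$. Then $V(\phi,X')$ is isomorphic to a shift of $V(\phi,X)$ if and only if $X'\cong X^\chi$ for some $\chi$.
\end{proposition}
\begin{proof}
Extend $\chi$ to $\Lambda$. Then $M(\phi,X^\chi)$ is the twist of $M(\phi,X)$ by $\chi$, and rescaling $t^\lambda$ by $\chi(\lambda)$ identifies their loop modules. This proves sufficiency.

Conversely, an isomorphism identifies the top layers of the two modules. The top layer of $V(\phi,X)$ has the same annihilator in $\U(L^0)$ as $\widehat X$, and that of $V(\phi,X')$ maps onto $X'$. Hence $X'$ is a simple $R$-module. The central subalgebra $\kk[Z(X)]$ acts on $X'$ by a character, which we extend to a character $\chi$ of $\Lambda^0$. Both $X'$ and $X^\chi$ are modules over the algebra
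\[
R\Big/\sum_{\mu\in Z(X)}(t^\mu-\chi(\mu))R .
\]
By Lemma \ref{lem:cramer} this algebra has dimension at most $d^2$. It maps onto $\End(X^\chi)$, so it is this matrix algebra. Therefore $X'\cong X^\chi$.
\end{proof}

\begin{proposition}\label{prop:phi}
Suppose that $V=V(\phi,X)$ is non-trivial. Then the cone $\cC$ of $V$ is $\{\gamma\in\Gamma\mid\phi(\gamma)>0\}$. Moreover, the dimensions of the components of $V$ are bounded if and only if $\phi=0$.
\end{proposition}
\begin{proof}
As $\phi\le0$ on $\supp V$, every $\gamma\in\Gamma$ with $\phi(\gamma)>0$ lies in $\cC$. No $\gamma$ with $\phi(\gamma)<0$ does, since $\cC$ is closed under addition and $0\notin\cC$. If some $\gamma\in\Delta$ were in $\cC$, then \eqref{eq:rec} and $(IL)M=0$ would give $LV=0$. This proves the first statement.

If $\phi=0$, then $\dim V_\lambda\le\dim X$. Conversely, if the dimensions are bounded, then the zero height function satisfies (H1) and (H2). By Theorem \ref{thm:periods}, $\Pi\cap\Gamma$ has finite index in $\Gamma$. But $\phi(\Pi)=0$, because $\phi$ is bounded above on $\supp V$. So $\phi(\Gamma)=0$, and $\phi=0$.
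\end{proof}

\section{Classification theorem}\label{sect:main}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $L$ be a perfect multiloop superalgebra over $\kk$.
\begin{enumerate}
\item The irreducible Harish-Chandra $L$-modules are exactly the shifts of the modules $V(\phi,X)$ of Definition \ref{def:V}, where $\phi$ is a height function and $X$ is a balanced top for $\phi$.
\item For fixed $\phi$, two tops give the same module up to isomorphism and shift if and only if they lie in the same orbit of $\Hom(\Lambda^0,\kk^\times)$.
\item Suppose that $\Gamma$ has finite index in $\Lambda$. Then the non-trivial irreducible Harish-Chandra modules, up to isomorphism and shift, are in bijection with the pairs consisting of a height function $\phi$ and an orbit of $\Hom(\Lambda^0,\kk^\times)$ on the isomorphism classes of non-trivial tops for $\phi$.
\end{enumerate}
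\end{theorem}

\begin{proof}
Part (2) is Proposition \ref{prop:iso}. If $\Gamma$ has finite index, a height function is determined by the set of $\gamma\in\Gamma$ on which it is positive. So (3) follows from (1), (2) and Propositions \ref{prop:balanced} and \ref{prop:phi}. It remains to show that every irreducible Harish-Chandra module $V$ is a shift of some $V(\phi,X)$. This is clear for trivial $V$, so let $V$ be non-trivial.

Take $\phi$ as in Theorem \ref{thm:support} and $\Pi_1$ as in Theorem \ref{thm:periods}. Among the subgroups of $\Pi$ which contain $\Pi_1$ and whose periods commute, choose a maximal one $\Pi_0$. As $\Pi_0$ is free, we can choose periods $d_\pi$, $\pi\in\Pi_0$, with $d_\pi d_{\pi'}=d_{\pi+\pi'}$. Put
\[
M=V\Big/\sum_{\pi\in\Pi_0}(d_\pi-1)V ,
\]
and write $\bar v$ for the image of $v\in V$. The module $M$ is graded by $\Lambda/\Pi_0$, and each map $V_\lambda\to M_{\lambda+\Pi_0}$ is bijective. Since $\phi(\Pi_0)=0$, the module $M$ is also $\Z$-graded by $\phi$. Note that $\Delta$ has finite image in $\Lambda/\Pi_0$.

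\begin{claim}\label{claim:simple}
The module $M$ is simple, and its $\Lambda/\Pi_0$-homogeneous endomorphisms are scalars.
\end{claim}

Given a $\Lambda/\Pi_0$-graded submodule of $M$, its preimages in the $V_\lambda$ form a graded submodule of $V$. So $M$ is irreducible. A non-zero endomorphism of $M$ of degree $\pi+\Pi_0$ lifts to a period of $V$ of degree $\pi$ which commutes with all $d_{\pi'}$, $\pi'\in\Pi_0$. By maximality $\pi\in\Pi_0$, so the endomorphism is a scalar. By Lemma \ref{lem:schur}, the non-zero components of $M$ are pairwise non-isomorphic simple modules over $\bigoplus_{\pi\in\Pi_0}\U_\pi$. Hence every submodule of $M$ is graded, and $M$ is simple.

\begin{claim}\label{claim:locfin}
Every even homogeneous element $x$ of $L^{\ge0}$ acts locally finitely on $M$.
\end{claim}

Let $\mu=\deg x$. If $\mu$ has infinite order modulo $\Gamma$, then $\ad x$ is nilpotent. So $x^{p^e}$ is central in $\U$ for large $e$, and acts on $M$ as a scalar by Claim \ref{claim:simple}. Now let $\mu$ have finite order modulo $\Gamma$. If $\phi(\mu)>0$, then $x$ is locally nilpotent by (H1). If $\phi(\mu)=0$, then a positive multiple of $\mu$ lies in $\Delta$, so $\mu$ has finite order modulo $\Pi_0$. A power of $x$ then preserves each of the finite dimensional components of $M$.

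\begin{claim}\label{claim:top}
The $\Z$-grading of $M$ is bounded above, and its highest component $X$ is a finite dimensional simple $L^0$-module.
\end{claim}

Let $v\in V$ be homogeneous and non-zero. By (H1), $L^jv=0$ for large $j$. Each $L^j$ is supported on finitely many cosets of $\Delta$, hence on finitely many cosets of $\Pi_0$. So $L^{\ge0}\bar v$ is finite dimensional, and the annihilator of $\bar v$ in $L^{\ge0}$ is a subalgebra of finite codimension. Choose homogeneous $x_1,\dots,x_r$ forming a basis of a complement to it. By the PBW theorem, $\U(L^{\ge0})\bar v$ is spanned by the vectors
\[
x_1^{a_1}\cdots x_r^{a_r}\bar v,\qquad a_i\le1\text{ for odd }x_i .
\]
By Claim \ref{claim:locfin} this space is finite dimensional.

Let $X$ be its highest non-zero component for the $\Z$-grading. Then $L^{>0}X=0$ and $L^0X\subset X$, so $M=\U(L^{<0})X$. Thus $X$ is the highest component of $M$. A non-zero submodule of $X$ generates $M$, and hence equals $X$.

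\begin{claim}\label{claim:ideal}
The module $X$ is a top for $\phi$.
\end{claim}

Let $x\in L^0$ and $v\in V$ be homogeneous, and let $\pi\in\Pi_1$. The period $d_\pi$ acts on $F$ pointwise and sends $\psi_{x,v}$ to $\psi_{x,d_\pi v}$. So $T^\pi d_\pi^{-1}$ is an operator of degree zero on $P(x)$. By Proposition \ref{prop:cover}, there is a non-zero polynomial $f$ with $f(T^\pi d_\pi^{-1})\psi_{x,v}=0$. Evaluating at $\gamma\in\Delta$ and projecting to $M$, we get
\[
\big(T^\gamma f(T^\pi)x\big)\bar v=0\qquad\text{for all }\gamma\in\Delta .
\]
Let $x$ run over a finite set of generators of the $\kk[\Delta]$-module $L^0$, and let $\bar v$ run over a basis of $X$. The product $f_\pi$ of the resulting polynomials satisfies $(f_\pi(T^\pi)L^0)X=0$. As $\pi$ runs over a basis of $\Pi_1$, the elements $f_\pi(T^\pi)$ generate an ideal $I$ of finite codimension in $\kk[\Delta]$, and $(IL^0)X=0$.

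\medskip
Now shift $V$ so that $X$ lies in degree zero. By Claims \ref{claim:simple} and \ref{claim:top} we have $M\cong M(\phi,X)$. The map sending $v\in V_\lambda$ to $\bar v\otimes t^\lambda$ embeds $V$ in $\widehat M$. The top layer of $V$ is an irreducible graded $L^0$-submodule of $\widehat X$, because each of its non-zero graded submodules generates $V$. So $X$ is balanced by Proposition \ref{prop:balanced}. By Proposition \ref{prop:V}, $V$ is a shift of $V(\phi,X)$.
\end{proof}

\begin{remark}\label{rem:quotient}
Let $J$ be a graded ideal of $L$. By Lemma \ref{lem:finite}, the irreducible Harish-Chandra modules for $L/J$ are the shifts of those $V(\phi,X)$ with $(J\cap L^0)X=0$. By Lemma \ref{lem:uce}, the theorem therefore covers every perfect graded central extension of $L$.
\end{remark}

\begin{remark}
When $\Gamma$ has infinite index, a top need not be balanced. Let $p>2$ and $\Gamma=0$, and let $L=\mathfrak{sl}_2$ be graded by its root lattice $\Z\alpha$. Let $X$ be a simple module on which $e^p$ is a non-zero scalar and $f^p=0$. Then $p\alpha\in Z(X)$, whereas $\U_{-p\alpha}=\U_0f^p$ kills $X$.
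\end{remark}

\section{Witt, affine and superconformal algebras}\label{sect:examples}

\subsection{Vector fields on a torus}

Let $p>2$. With $\partial_i=t_i\,\partial/\partial t_i$, the bracket of $W_n$ is
\[
[t^a\partial_i,t^b\partial_j]=b_it^{a+b}\partial_j-a_jt^{a+b}\partial_i ,
\]
from which one sees that $W_n$ is perfect. The group $GL_n(\Z)$ acts on $W_n$ and permutes the non-zero height functions transitively. For each of them,
\[
W_n^0\cong W_{n-1}\ltimes\kk[t_1^{\pm1},\dots,t_{n-1}^{\pm1}].
\]
This algebra is perfect if $n\ge2$, while $\Delta=0$ if $n=1$. Theorem \ref{thm:main}, Remark \ref{rem:automatic} and Proposition \ref{prop:phi} give the modular counterpart of the theorem of Billig and Futorny.

\begin{corollary}\label{cor:witt}
Let $p>2$. Up to shift, the non-trivial irreducible Harish-Chandra $W_n$-modules are the following:
\begin{enumerate}
\item the modules $V(0,X)$, where $X$ is a non-trivial finite dimensional simple $W_n$-module;
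\item the modules $V(\phi,X)$, where $\phi:\Z^n\to\Z$ is surjective and $X$ is a non-trivial finite dimensional simple $W_n^0$-module.
\end{enumerate}
The only coincidences in this list come from twisting $X$ by a character of $\ker\phi$. The modules in (1) have bounded multiplicities, and those in (2) do not.
\end{corollary}

\begin{remark}\label{rem:points}
Let $\mathfrak m_1,\dots,\mathfrak m_r$ be distinct maximal ideals of $\kk[p\Z^n]$, and let $X_i$ be a non-trivial finite dimensional simple module over $W_n/\mathfrak m_iW_n$. By the Chinese remainder theorem, $X=X_1\otimes\cdots\otimes X_r$ is a simple $W_n$-module. By Proposition \ref{prop:iso}, $V(0,X)$ determines the $r$ points $\mathfrak m_i$ of the torus up to a simultaneous translation. Here $r$ is arbitrary. Over $\C$, by contrast, every irreducible bounded module is a subquotient of a single module of tensor fields \cite{BF}.
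\end{remark}

\subsection{Affine and superconformal algebras}

\begin{corollary}\label{cor:rankone}
Let $\Gamma$ have rank one, and let $\widetilde L$ be a perfect graded central extension of $L$ whose kernel lies in degree zero. For every irreducible Harish-Chandra $\widetilde L$-module $V$, one of the following holds.
\begin{enumerate}
\item The kernel acts as zero, and $V$ is a direct summand of $X\otimes\kk[\Lambda]$ for a finite dimensional simple $L$-module $X$.
\item For some non-zero height function, $V$ is the irreducible quotient of a module induced from an irreducible graded module over the finite dimensional superalgebra $\widetilde L^0$, with $\widetilde L^{>0}$ acting trivially.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} to $\widehat L$, which maps onto $\widetilde L$. If $\phi\ne0$, then $\Delta=0$ and we are in case (2). Let $\phi=0$, and lift an element $c$ of the kernel to $\hat c\in\widehat L_0$. For $0\ne\gamma\in2p\Gamma$, the element $T^\gamma\hat c$ maps to zero in $L$ and has non-zero degree. So it maps to zero in $\widetilde L$. By \eqref{eq:rec}, $c$ acts as zero on $X$.
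\end{proof}

The corollary applies to the perfect twisted and untwisted affine superalgebras, graded either by the affine root lattice or by the loop degree. In particular, every irreducible Harish-Chandra module of non-zero level is of type (2).

For the superconformal algebras, consider the superalgebra of derivations of $\kk[t_1^{\pm1},\dots,t_n^{\pm1}]\otimes\bigwedge(\kk^N)$. Its subalgebras preserving a homogeneous volume form, symplectic form or contact structure are stable under multiplication by the $t_i^{\pm p}$. So they are multiloop superalgebras. Their derived series consist of graded $\kk[\Gamma]$-submodules, and hence stabilise at perfect multiloop superalgebras, to which Theorem \ref{thm:main} applies.

For $n=1$ and $\Lambda=\Z$, Corollary \ref{cor:rankone} covers these algebras and their perfect central extensions in degree zero, among them the Neveu--Schwarz and Ramond algebras. An irreducible Harish-Chandra module is then a highest weight module, a lowest weight module, or a summand of a loop module with zero central charge.

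\section{Concluding remarks}

Theorem \ref{thm:main} describes the irreducible Harish-Chandra modules in terms of simple modules of the finite dimensional Lie superalgebras $L^0/IL^0$. We do not classify the latter. When $\Gamma$ has finite index, every finite dimensional simple module of the underlying algebra $\fs$ occurs as a top, so a more explicit answer would have to include their classification. Results on the relevant finite dimensional algebras can be found in \cite{CT} for currents of reductive Lie algebras, and in \cite{CHH} for currents of the Witt algebra.

The hypothesis that $L$ is perfect cannot be omitted. Let $L=\kk[T^{\pm1}]z$ be abelian, and let $T^jz$ act on $\kk[t^{\pm1}]$ as $c_jt^j$ with $c_j\ne0$. This is an irreducible Harish-Chandra module, and it comes from a top only when the sequence $(c_j)$ satisfies a linear recurrence.

\end{document}
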